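\documentclass[journal]{IEEEtran}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{cite,amsmath,amssymb,framed,algorithm}
\usepackage[noend]{algpseudocode}

\newcommand{\XX}{\mathcal{X}}
\newcommand{\Ad}{\mathcal{A}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\rk}{rk}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}

\begin{document}
\title{Metric-Invariant Countermeasures for Information Leakage under Arbitrary Hard Constraints: A Characterisation and the Price of Invariance}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Khouzani and Malacaria showed that if the number of secrets that may produce the same output is capped, then one channel minimises the leakage for all generalised entropies at once. We determine all hard constraints for which this holds for every prior. They are those in which each connected component of the family of admissible pre-images is a matroid or a graph. Under any other constraint, Shannon entropy and min-entropy already conflict for some prior. We then quantify the conflict for arbitrary constraints. One channel is always within an absolute additive constant of optimal for the Arimoto--R\'enyi entropies of all orders. For the class of all symmetric gain functions, the best factor that one channel can guarantee is $(\frac12+o(1))\log k/\log\log k$ in the worst case, where $k$ is the largest size of an admissible pre-image.
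\end{abstract}

\section{Introduction}

A system whose observable behaviour depends on a secret is a channel from the secret to an eavesdropper. A defender can reduce the leakage by making several secrets produce the same observable, but the function of the system limits which secrets can be conflated.

Consider a server that pads its files so that the length of a download does not identify the file. If the overhead is bounded, then only files of similar sizes can share a length. Likewise, a device that reports an approximate position can only conflate nearby locations. In both cases the constraint is a family of admissible sets of secrets, and the pre-image of each observable must belong to this family.

The defender must also choose how to measure leakage, and different entropies model different attacks. Khouzani and Malacaria \cite[Theorem~1]{KM} proved that the choice is immaterial when the admissible sets are all the sets of size at most $k$: a single channel is optimal for every symmetric, expansible, core-concave entropy. They call such a channel \emph{metric-invariant}. They also gave a constraint on four secrets for which metric invariance fails, and left more general constraints for future work. This paper answers two questions. Which constraints admit metric-invariant channels? Under the other constraints, how much is lost by using one channel against all adversaries?

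\paragraph*{\textbf{Road-map and Contributions}}
Section~\ref{sec:model} describes the model. Section~\ref{sec:analysis} contains our main result (Theorem~\ref{thm:main}). A metric-invariant channel exists for every prior if and only if the matroid exchange axiom holds for \emph{intersecting} admissible sets, or equivalently, each component of the constraint is a matroid or a graph. We construct the optimal channels, and for matroids we give the optimal value in closed form. The theorem of \cite{KM} is the case of uniform matroids.

The next two sections assume nothing about the constraint. In Section~\ref{sec:renyi} we construct a channel that is within an absolute constant of optimal for all Arimoto--R\'enyi entropies, including Shannon entropy and min-entropy (Theorem~\ref{thm:renyi}). In Section~\ref{sec:gains} we show that no constant suffices for all symmetric gain functions, and we find the exact asymptotics of the loss (Theorem~\ref{thm:gain}).

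\paragraph*{\textbf{Literature Review}}
The closest work is \cite{KM}, together with \cite{KM17,KM18}. These papers express channel design under hard and soft constraints as a convex program, identify particular settings with a universal optimum, and show that there is none in general. Deterministic designs are studied in \cite{AKM}. We are not aware of an earlier characterisation of the constraints that admit metric-invariant channels, nor of earlier versions of Theorems~\ref{thm:renyi} and~\ref{thm:gain}.

For one fixed entropy the problem is well understood. The least Shannon leakage is the entropy of a convex corner in the sense of Csisz\'ar \emph{et al.} \cite{CKLMS}. For Arimoto entropies of order $\alpha>1$ the optimum is a latent group Lasso norm \cite{OB}; see also \cite{LKSC} on privacy under hard distortion. Proposition~\ref{prop:single} collects optimality conditions of this known kind.

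The sufficiency part of Theorem~\ref{thm:main} has two antecedents. For matroids, it combines the majorization argument of \cite{KM} with the structure of Fujishige's lexicographically optimal base \cite{Fuj}. For graphs, it is closely related to the theorem of Chan and Xue \cite{CX} that, on a weighted bipartite graph, one pair of refinements minimises all data-processing divergences.

Simultaneous approximation through majorization is studied in \cite{GM} for symmetric costs of a single vector. Here the cost is a sum over the outputs of a channel. Our proof of Theorem~\ref{thm:gain} uses the $K$-functional of interpolation theory \cite{CJM} and the folklore doubling strategy \cite{CKNY}.

\section{Model}\label{sec:model}

The secret $X$ takes values in a set $\XX$ of size $n$ and has a known, strictly positive prior $p$. Logarithms are natural. Operations and inequalities on vectors are entrywise, $\one_S$ is the indicator of $S$, and $u(S):=\sum_{x\in S}u(x)$. For example, $b^\alpha(S)=\sum_{x\in S}b(x)^\alpha$. For $u\ge0$, we write $u^\downarrow=(u_{[1]},u_{[2]},\dots)$ for its non-increasing rearrangement, padded with zeros, and $T_l(u):=u_{[1]}+\dots+u_{[l]}$. We abbreviate $S\cup\{x\}$ and $S\setminus\{x\}$ to $S+x$ and $S-x$.

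\subsection{Constraints and channels}

A \emph{constraint} is a family $\Ad$ of subsets of $\XX$, called \emph{admissible}, that is closed under taking subsets and contains all singletons. We denote the largest size of an admissible set by $k$. A channel is \emph{feasible} if the pre-image $\{x:p(y|x)>0\}$ of every output $y$ is admissible.

A \emph{decomposition} of a vector $r\ge0$ is a finite family $(u_y)$ of non-negative vectors with admissible supports and sum $r$. We identify feasible channels with decompositions of $p$ through $u_y(x)=p(x)p(y|x)$. If $0\le r'\le r$, then a decomposition of $r$ can be \emph{trimmed} to one of $r'$ by decreasing entries. We will also use the polytope
\[
P:=\operatorname{conv}\{\one_S:S\in\Ad\}.
\]
If $a\in P$ and $0\le a'\le a$, then $a'\in P$.

Two distinct secrets are \emph{adjacent} if they form an admissible pair. The \emph{components} of $\Ad$ are its restrictions to the connected components of this relation. We call a constraint a \emph{graph} if $k\le2$. It is a \emph{matroid} if, for all $I,J\in\Ad$,
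\begin{equation}\label{eq:exchange}
|I|<|J|\ \Longrightarrow\ I+x\in\Ad\text{ for some }x\in J\setminus I .
\end{equation}
The rank $\rk(A)$ is the largest size of an admissible subset of $A$.

\subsection{Generalised entropies}

Following \cite{KM}, a \emph{generalised entropy} has the form
\[
H(X|Y)=\eta\Big(\sum_y p(y)F(p_{X|y})\Big),
\]
where $\eta$ is decreasing and $F$ is bounded, symmetric, expansible and convex. The case of increasing $\eta$ and concave $F$ reduces to this one by a change of sign. We write $H(\pi):=\eta(F(\pi))$. Extend $F$ by $F(u):=\|u\|_1F(u/\|u\|_1)$ and $F(0):=0$. Minimising the leakage $H(p)-H(X|Y)$ then amounts to minimising the \emph{cost} $\sum_yF(u_y)$. The Arimoto--R\'enyi entropies are
\[
H_\alpha(X|Y)=\frac{\alpha}{1-\alpha}\log\sum_y\|u_y\|_\alpha ,
\]
with the orders $0$, $1$ (Shannon) and $\infty$ (min-entropy) defined as limits. Our design problem is the following.

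\begin{framed}
\noindent\textbf{Given:} a constraint $\Ad$ and a prior $p$.\\
\textbf{Goal:} find a feasible channel that is optimal for all generalised entropies (\emph{metric-invariant}) or, failing that, nearly optimal for a whole class of them.
\end{framed}

\subsection{Basic properties}

The extended $F$ is subadditive, so merging outputs never increases a cost. This has two consequences. First, the model covers an arbitrary list of permitted input--output pairs: call a set admissible if some output is permitted for all its members. Second, we may always index the outputs by $\Ad$, with $\supp u_S\subseteq S$. Such decompositions form a compact set, and we use this whenever we pass to a limit of channels.

A norm is \emph{symmetric} if it is invariant under permutations and sign changes of the coordinates. We use two standard facts on majorization \cite{MOA}. Let $u,v\ge0$ and $T_l(u)\le T_l(v)$ for all $l$. Then $\|u\|\le\|v\|$ for every symmetric norm. If also $\|u\|_1=\|v\|_1$, then $F(u)\le F(v)$.

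\begin{prop}\label{prop:single}
(a) For each $\alpha\in(0,\infty)$ there is a positive $a_\alpha\in P$ such that $b_\alpha:=p/a_\alpha$ satisfies
\[
b_\alpha^\alpha(S)\le Z_\alpha:=\langle p,b_\alpha^{\alpha-1}\rangle\qquad\forall S\in\Ad .
\]

(b) Let $b>0$ satisfy $p/b\in P$ and $b(S)\le1$ for all $S\in\Ad$, as $b_1$ does. Call $S\in\Ad$ \emph{tight} if $b(S)=1$. A feasible channel is Shannon-optimal if and only if each of its posteriors is $b\one_S$ for a tight $S$. Any convex combination $p/b=\sum_S\lambda_S\one_S$ gives such a channel, namely $u_S=\lambda_Sb\one_S$.

(c) Let $\alpha\ne1$. Every feasible channel has $H_\alpha(X|Y)\le\frac1{1-\alpha}\log Z_\alpha$. A channel of the form $u_y=\lambda_yb\one_{S_y}$, with $b>0$ and $\sum_y\lambda_y\le1$, has $H_\alpha(X|Y)\ge\frac1{1-\alpha}\log\langle p,b^{\alpha-1}\rangle$.
\end{prop}

\begin{IEEEproof}
(a) Maximise $\langle p^\alpha,a^{1-\alpha}\rangle/(1-\alpha)$, or $\langle p,\log a\rangle$ if $\alpha=1$, over $a\in P$. The gradient $(p/a)^\alpha$ blows up at zero entries and $P$ contains positive vectors, so the maximiser $a_\alpha$ is positive. The claim is the first-order condition in the direction $\one_S-a_\alpha$.

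(b) By Gibbs' inequality, a posterior $q$ with admissible support has Shannon entropy at most $-\langle q,\log b\rangle$, with equality if and only if $q=b$ on $\supp q$. Averaging gives $H_1(X|Y)\le-\langle p,\log b\rangle$. Since $\sum_S\lambda_Sb(S)=1$, every $S$ with $\lambda_S>0$ is tight. Hence the stated channel attains the bound.

(c) For $\alpha>1$, H\"older's inequality and (a) give $\langle u_y,b_\alpha^{\alpha-1}\rangle\le\|u_y\|_\alpha Z_\alpha^{1-1/\alpha}$. Summing, $\sum_y\|u_y\|_\alpha\ge Z_\alpha^{1/\alpha}$. For the second claim, Jensen's inequality gives $\sum_y\lambda_y\,(b^\alpha(S_y))^{1/\alpha}\le\langle p,b^{\alpha-1}\rangle^{1/\alpha}$. For $\alpha<1$ these inequalities are all reversed.
\end{IEEEproof}

\section{Analysis}\label{sec:analysis}

A metric-invariant channel is in particular Shannon-optimal. By Proposition~\ref{prop:single}(b), it gives a secret the same posterior probability in every pre-image containing it. Shannon entropy does not care how the remaining probability is divided among the other members of the pre-image, but other entropies do. The exchange axiom for intersecting sets turns out to be exactly what prevents them from disagreeing.

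\begin{thm}\label{thm:main}
Let $\Ad$ be a constraint.

A. The following are equivalent.
\begin{enumerate}
\item[(i)] For every prior there is a metric-invariant channel.
\item[(ii)] For every prior, some feasible channel is optimal for both Shannon entropy and min-entropy.
\item[(iii)] \eqref{eq:exchange} holds for all $I,J\in\Ad$ with $I\cap J\neq\emptyset$.
\item[(iv)] Every component of $\Ad$ is a matroid or a graph.
\end{enumerate}

B. Under these conditions every Shannon-optimal channel is metric-invariant. Algorithm~\ref{alg} constructs one.

C. If $\Ad$ is a matroid, the maximum posterior entropy is $H(\pi)$, where $l\mapsto\pi_1+\dots+\pi_l$ is the least concave majorant on $\{0,\dots,k\}$ of
\[
\mu(l):=\max\{p(A):A\subseteq\XX,\ \rk(A)\le l\}.
\]
If $\Ad$ is a graph, it is $\eta\big(\sum_xp(x)F(b_1(x),1-b_1(x))\big)$.
\end{thm}

\begin{algorithm}[h]
\caption{Optimal channel for given $\Ad$, $p$ (Theorem~\ref{thm:main})}\label{alg}
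\begin{algorithmic}[1]
\State Find a distribution $\lambda$ on $\Ad$ that maximises $\langle p,\log a\rangle$, where $a=\sum_S\lambda_S\one_S$
\State $p(y_S|x)\gets\lambda_S/a(x)$ if $x\in S$, and $0$ otherwise
\end{algorithmic}
\end{algorithm}

We give four examples before the proof.

For the cap on pre-image sizes, $\mu(l)=T_l(p)$ for $l<k$ and $\mu(k)=1$. Part~C then gives the distribution $\pi$ of \cite[Theorem~1]{KM}.

Suppose that a pre-image may contain at most one of the secrets $1,2$ and at most two of $3,4,5$. This is a matroid. For $p=(0.3,0.2,0.3,0.1,0.1)$ we get $\pi=(0.5,0.3,0.2)$.

The path with edges $\{1,2\},\{2,3\},\{3,4\}$ is a graph but not a matroid. For $p=(2,2,4,1)/9$, the vectors $(2,1,0,0)/9$, $(0,1,2,0)/9$ and $(0,0,2,1)/9$ form a metric-invariant channel.

Finally, let the maximal admissible sets be $\{1,2,3\}$ and $\{1,4\}$. Up to relabelling, this is the constraint in the counterexample of \cite{KM}. For $p=(6,2,2,4)/14$, the Shannon-optimal channel divides secret~$1$ equally between the two sets, and one guess succeeds with probability $7/14$. Dividing it in the ratio $1:2$ gives $6/14$.

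The last example suggests a definition. An \emph{obstruction} consists of a \emph{non-empty} set $A$ and distinct $x_1,x_2,z\notin A$ such that
\begin{equation}\label{eq:obs}
\begin{gathered}
A+x_1+x_2\in\Ad,\qquad A+z\in\Ad,\\
A+z+x_1\notin\Ad,\qquad A+z+x_2\notin\Ad .
\end{gathered}
\end{equation}
The proof of the theorem consists of three lemmas.

\begin{lem}\label{lem:suff}
If (iv) holds, then every Shannon-optimal channel is metric-invariant. The values in part~C are correct.
\end{lem}

\begin{lem}\label{lem:nec}
If $\Ad$ has an obstruction, then (ii) fails.
\end{lem}

\begin{lem}\label{lem:struct}
If $\Ad$ has no obstruction, then (iv) holds.
\end{lem}

The lemmas give (iv)$\Rightarrow$(i)$\Rightarrow$(ii)$\Rightarrow$(iv), as well as parts B and~C. Intersecting admissible sets lie in one component, and graphs satisfy (iii), so (iv) implies (iii). Conversely, (iii) excludes obstructions and hence implies (iv). It remains to prove the lemmas.

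\begin{IEEEproof}[Proof of Lemma~\ref{lem:suff}]
Costs are homogeneous and add over components, so we may assume that $\Ad$ is connected. Let $b=b_1$ and fix a Shannon-optimal channel.

\emph{Matroids.} Put $L_t:=\{x:b(x)\ge t\}$. For admissible $S$,
\[
b(S)=\int_0^\infty|S\cap L_t|\,dt\le\int_0^\infty\rk(L_t)\,dt .
\]
Equality is attained by extending a basis of each level set to a basis of the next larger one. Tight sets maximise $b(S)$, so they satisfy $|S\cap L_t|=\rk(L_t)$ for all $t>0$. Hence all posteriors are rearrangements of one non-increasing vector $\pi$, which has $\rk(L_t)$ entries that are at least $t$. The cost of the channel is $F(\pi)$.

Averaging the posteriors gives $p(A)\le T_{\rk(A)}(\pi)$, with equality for $A=L_t$. The concave function $l\mapsto T_l(\pi)$ is affine between consecutive values of $\rk(L_t)$, and these values include $0$ and $k$. It is therefore the least concave majorant of $\mu$.

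Now let $(u_y)$ be any feasible channel, and put $q:=\sum_yu_y^\downarrow$. A set of rank at most $l$ contains at most $l$ points of each $\supp u_y$. Thus $T_l(q)=\sum_yT_l(u_y)\ge\mu(l)$. Since $T_l(q)$ is concave in $l$, we get $T_l(q)\ge T_l(\pi)$. Consequently $\sum_yF(u_y)\ge F(q)\ge F(\pi)$.

\emph{Graphs.} A single secret is a matroid, so assume that every secret has a neighbour. Then $0<b<1$. The function $f(t):=F(t,1-t)$ is convex and $f(t)=f(1-t)$. For $0<t<1$, let $f'(t)$ be the mean of its two one-sided derivatives, so that $f'(1-t)=-f'(t)$. Put
\[
c(t):=f(t)+(1-t)f'(t).
\]
For $s>t$, convexity gives $c(s)-c(t)\ge(1-s)(f'(s)-f'(t))\ge0$. Moreover, for all $s\in[0,1]$,
\[
s\,c(t)+(1-s)\,c(1-t)=f(t)+(s-t)f'(t)\le f(s),
\]
with equality at $s=t$. In any feasible channel, each $u_y$ is supported within an edge $\{x,x'\}$, and $b(x')\le1-b(x)$. Taking $t=b(x)$ and using the monotonicity of $c$, we obtain
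\[
F(u_y)\ge u_y(x)\,c(b(x))+u_y(x')\,c(b(x')).
\]
So the cost is at least $\sum_xp(x)c(b(x))$. Equality holds when every posterior is $b\one_S$ for a tight $S$, and the cost of such a channel is $\sum_xp(x)f(b(x))$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Lemma~\ref{lem:nec}]
We first note that (ii) extends to priors $p$ with zero entries. Take channels that are optimal for both entropies for the priors $(1-\delta)p+\delta\one_\XX/n$, and pass to a limit as $\delta\to0$. Both costs are continuous. Any competing decomposition of $p$ is a limit of decompositions of these priors, obtained by scaling it and adding singleton outputs. So the limit channel is optimal for both entropies.

It therefore suffices to find a conflict for an unnormalised prior on $E:=A+x_1+x_2+z$. We use Proposition~\ref{prop:single}(b) on $E$ in the following form. Given positive weights $\beta$ on $E$, call an admissible subset of $E$ \emph{heaviest} if it maximises $\beta(S)$. If $p$ is positive on $E$ and is a sum of vectors $\beta\one_S$ with $S$ heaviest, then every Shannon-optimal decomposition consists of multiples of such vectors.

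Let $C:=\{v\in E:E-v\in\Ad\}$ and $c:=|C|$. By \eqref{eq:obs}, $E\notin\Ad$, $z\in C$ and $x_1,x_2\notin C$. An admissible subset of $E$ omits either a member of $C$ or at least two secrets. The min-entropy cost is $\sum_y\|u_y\|_\infty$.

\emph{Case $c=1$.} Let $\beta$ be $2$ on $x_1,x_2$, $3$ on $A$ and $4$ on $z$. The only heaviest sets are $S_1=A+x_1+x_2$ and $S_2=A+z$. For $p=\beta\one_{S_1}+\beta\one_{S_2}$, the entries at $x_1$ and $z$ force a Shannon-optimal channel to give each of the two vectors total weight one. Its min-entropy cost is $3+4=7$. But $p=2\cdot\one_{S_1}+4\cdot\one_{S_2}$ has cost $6$.

\emph{Case $c\ge2$.} Let $\beta$ be $2$ on $C$ and $1$ elsewhere. The heaviest sets are the admissible sets that omit weight exactly $2$, and each of them meets $C$. Let $p$ be the sum of $\beta\one_S$ over the $c+1$ heaviest sets $E-v$ ($v\in C$) and $A+z$. By comparing total masses, the weights in a Shannon-optimal decomposition sum to $c+1$. Its min-entropy cost is thus $2c+2$. On the other hand, $p$ equals $2c$ on $C$, $c$ on $x_1,x_2$, and $c+1$ elsewhere. Hence
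\[
p\le\sum_{v\in C}\one_{E-v}+(c+1)\one_{A+z},
\]
and trimming gives a channel of cost at most $2c+1$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Lemma~\ref{lem:struct}]
We use the standard fact that a family closed under subsets satisfies \eqref{eq:exchange} as soon as it does so for pairs with $|I\setminus J|=1$ and $|J\setminus I|=2$ \cite[Ch.~39]{Sch}. To see this, induct on $|I\setminus J|$, the case $I\subseteq J$ being trivial. Remove some $z\in I\setminus J$ from $I$, and augment twice from $J$ by induction. Then apply the special case to $I$ and the resulting set.

Since there is no obstruction, $\{S:v\notin S,\ S+v\in\Ad\}$ satisfies \eqref{eq:exchange} for every secret $v$. So all maximal admissible sets containing $v$ have the same size. Adjacent secrets lie in a common maximal set, so this size is constant on each component. If it is at most $2$, the component is a graph.

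Suppose that it is at least $3$. To show that the component is a matroid, it remains to exclude \eqref{eq:obs} with $A=\emptyset$ within it. The absence of obstructions with $|A|=1$ says the following.

$(*)$ If $\{v,s,t\}$ is an admissible triple and $w$ is a neighbour of $v$ outside it, then $\{v,w,s\}$ or $\{v,w,t\}$ is admissible.

Assume that $x_1,x_2,z$ satisfy \eqref{eq:obs} with $A=\emptyset$. Call a secret \emph{far} if it is neither $z$ nor adjacent to $z$. If two members of an admissible triple are far, then the third is not $z$, and by $(*)$ it is not adjacent to $z$ either. Let $U$ be the union of the admissible triples of far secrets. The pair $\{x_1,x_2\}$ extends to an admissible triple, so $U\ne\emptyset$. By $(*)$, a neighbour of a member of a far triple either belongs to that triple or forms an admissible triple with two of its members. In both cases it lies in $U$. Hence $U$ is the whole component, which contradicts $z\notin U$.
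\end{IEEEproof}

\section{Departure From Exact Invariance: R\'enyi Entropies}\label{sec:renyi}

From now on the constraint is arbitrary. If a channel is not metric-invariant, its loss can be made as large as we please by rescaling $\eta$. A quantitative result must therefore concern a normalised class of entropies. We begin with the Arimoto--R\'enyi family.

\begin{thm}\label{thm:renyi}
For every constraint and prior there is a feasible channel, with output $Y^*$, such that
\[
H_\alpha(X|Y^*)\ge H_\alpha(X|Y)-22
\]
for every $\alpha\in[0,\infty]$ and the output $Y$ of every feasible channel.
\end{thm}

We have not tried to optimise the constant. The idea is to choose a finite set of orders and divide the secrets into classes, one for each chosen order. A class is protected using the optimal solutions for the neighbouring orders. For any given $\alpha$, the contributions of the distant classes then decay geometrically. We need two lemmas on the function $g(\alpha):=\log Z_\alpha$.

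\begin{lem}\label{lem:means}
If $b>0$, $p/b\in P$ and $0<\alpha<\infty$, then
\begin{equation}\label{eq:means}
0\le\frac{1}{\alpha-1}\log\frac{\langle p,b^{\alpha-1}\rangle}{Z_\alpha}\le\frac1\alpha\log\max_{S\in\Ad}\frac{b^\alpha(S)}{Z_\alpha},
\end{equation}
where the middle term is omitted for $\alpha=1$. Moreover, $g$ is convex on $(0,\infty)$.
\end{lem}

\begin{IEEEproof}
Let $M_s$ be the power mean of order $s$ of $b/b_\alpha$ under the probability distribution $a_\alpha b_\alpha^\alpha/Z_\alpha$. Then
\begin{align*}
1/M_{-1}&=\langle p/b,b_\alpha^\alpha\rangle/Z_\alpha\le1,\\
M_{\alpha-1}^{\alpha-1}&=\langle p,b^{\alpha-1}\rangle/Z_\alpha,\\
M_\alpha^\alpha&=\langle a_\alpha,b^\alpha\rangle/Z_\alpha\le\max_{S\in\Ad}b^\alpha(S)/Z_\alpha .
\end{align*}
So \eqref{eq:means} follows from $M_{-1}\le M_{\alpha-1}\le M_\alpha$.

For $\alpha=s\beta+(1-s)\gamma$ with $0<s<1$, take $b=b_\beta^{s\beta/\alpha}b_\gamma^{(1-s)\gamma/\alpha}$. Then $p/b$ is a weighted geometric mean of $a_\beta$ and $a_\gamma$. It is at most their arithmetic mean with the same weights, so it lies in $P$. H\"older's inequality gives $b^\alpha(S)\le Z_\beta^sZ_\gamma^{1-s}$ for all $S\in\Ad$. By \eqref{eq:means}, $Z_\alpha\le Z_\beta^sZ_\gamma^{1-s}$.
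\end{IEEEproof}

Fix $0<\delta<1$. We choose $\delta=\alpha_0<\dots<\alpha_N=1/\delta$ as follows. Write $I_j:=[\alpha_{j-1},\alpha_j]$, let $\ell_j$ be the affine function that agrees with $g$ at the ends of $I_j$, and let $t_j$ be its slope. Take each $\alpha_j\le1/\delta$ as large as possible subject to
\begin{equation}\label{eq:net}
\ell_j(\alpha)\le g(\alpha)+1+\alpha\qquad\forall\alpha\in I_j .
\end{equation}
Since $g$ is uniformly continuous on $[\delta,1/\delta]$, the process terminates. For $j<N$, maximality forces equality in \eqref{eq:net} at some point of $I_j$.

\begin{lem}\label{lem:decay}
We have $t_1<\dots<t_N$. For $\alpha\in I_i$ and $1\le j\le N$,
\[
\ell_j(\alpha)\le g(\alpha)+(1-|i-j|)(1+\alpha).
\]
\end{lem}

\begin{IEEEproof}
Outside the interior of $I_j$ we have $\ell_j\le g$. Together with \eqref{eq:net}, this settles $|i-j|\le1$. For $j<N$, the function
\[
\Delta_j(\alpha):=\frac{\ell_{j+1}(\alpha)-\ell_j(\alpha)}{1+\alpha}=(t_{j+1}-t_j)\frac{\alpha-\alpha_j}{1+\alpha}
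\]
is non-decreasing. It is at most $-1$ at the equality point of $I_j$. Hence $t_{j+1}>t_j$, and $\Delta_j\le-1$ on $I_i$ for $i<j$. If $i\ge j+2$, then $\Delta_j\ge1$ at the equality point of $I_{j+1}$, and hence on $I_i$. Summing these inequalities gives the claim.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:renyi}]
\emph{(I) The channel.} Put $t_j:=-\infty$ for $j\le0$ and $t_j:=\infty$ for $j>N$. If $1\le j\le N$ and $\alpha_{j-1}<1$, let $\beta_j$ be the midpoint of $I_j\cap(0,1]$. For the other $j\in\{0,\dots,N\}$, let $\beta_j:=\alpha_j$. Define $L_j:=\log\min(b_{\alpha_j},b_{\beta_j})$ and
\[
L'_j(x):=\begin{cases}\max(L_j(x),t_{j-11})&\text{if }L_j(x)\le t_{j+12},\\ \infty&\text{otherwise.}\end{cases}
\]
Let $L:=\min_jL'_j$, which is finite because $L'_N$ is. Put $\bar b:=e^L$ and
\[
\XX_h:=\{x:t_h<L(x)\le t_{h+1}\},\qquad0\le h\le N .
\]

These classes have two properties. First,
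\begin{equation}\label{eq:near}
\bar b\le\min(b_{\alpha_j},b_{\beta_j})\ \text{ on }\XX_h\quad\text{if }|j-h|\le11 .
\end{equation}
Indeed, for such $j$ and $x\in\XX_h$ we have $t_{j-11}<L(x)\le t_{j+12}$, so $L_j(x)<L(x)$ would give $L'_j(x)<L(x)$.

Second, if $x\in\XX_h$ and $L(x)=L'_j(x)$, then $t_{j-11}\le L(x)\le t_{j+12}$, which forces $h-11\le j\le h+12$. Also $p(x)/\bar b(x)\le a_{\alpha_j}(x)+a_{\beta_j}(x)$. There are at most $24$ such indices $j$, so
\begin{equation}\label{eq:budget}
\one_{\XX_h}\,p/\bar b\in48P .
\end{equation}
Write this vector as $48\sum_S\lambda_{h,S}\one_S$ with $\lambda_{h,\cdot}$ a distribution on $\Ad$. Our channel is $u_{h,S}:=48\lambda_{h,S}\bar b\one_S$.

\emph{(II) A bound on the loss.} Fix $\alpha\in I_i$ with $\alpha\ne1$, and let $d_h$ be the distance from $h$ to $\{i-1,i\}$. We claim that
\begin{equation}\label{eq:class}
\bar b^\alpha(S\cap\XX_h)\le Z_\alpha e^{(1-d_h)(1+\alpha)}\qquad\forall S\in\Ad .
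\end{equation}
If $h\ge i$, then $\alpha\le\alpha_h$, and \eqref{eq:near} gives $\bar b^\alpha\le b_{\alpha_h}^{\alpha_h}e^{(\alpha-\alpha_h)t_h}$ on $\XX_h$. By Proposition~\ref{prop:single}(a), the left side of \eqref{eq:class} is at most $e^{\ell_h(\alpha)}$. If $h<i$, the same argument with $t_{h+1}$ gives $e^{\ell_{h+1}(\alpha)}$. Lemma~\ref{lem:decay} now yields \eqref{eq:class}.

Define $b:=192\cdot2^{d_h}\bar b$ on $\XX_h$. Then $u_{h,S}=2^{-d_h-2}\lambda_{h,S}\,b\one_S$ and $\sum_h2^{-d_h-2}\le1$. Hence $p/b\in P$. By Proposition~\ref{prop:single}(c), the loss at order $\alpha$ is at most the middle term of \eqref{eq:means}.

\emph{(III) Orders $\alpha\ge1/2$.} Note that $2\sum_{d\ge0}e^{1-d}<9$. By \eqref{eq:class}, $b^\alpha(S)\le9(192e)^\alpha Z_\alpha$ for all $S\in\Ad$. By \eqref{eq:means}, the loss is at most $\log(192e)+2\log9<11$.

\emph{(IV) Orders $\alpha<1/2$.} Let $\beta=\beta_i$. The function $s\mapsto\ell_i(s)-\log\langle p,b_\beta^{s-1}\rangle$ is concave. It is non-negative on $I_i\cap(0,1]$, since $\log\langle p,b_\beta^{s-1}\rangle\le g(s)\le\ell_i(s)$ there by \eqref{eq:means}. At the midpoint $\beta$ it equals $\ell_i(\beta)-g(\beta)\le2$. So it is at most $4$ on that interval, and
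\[
\langle p,b_\beta^{\alpha-1}\rangle\ge e^{-4}Z_\alpha .
\]
By the weighted AM--GM inequality,
\[
p\,b_\beta^{\alpha-1}=(p/\bar b)^\alpha a_\beta^{1-\alpha}\,\bar b^\alpha\le\big(\alpha p/\bar b+(1-\alpha)a_\beta\big)\bar b^\alpha .
\]
By \eqref{eq:budget} and \eqref{eq:class}, the classes with $d_h\ge11$ therefore contribute at most $48\cdot9e^{-11}Z_\alpha<\frac12e^{-4}Z_\alpha$ to $\langle p,b_\beta^{\alpha-1}\rangle$. On the other classes, \eqref{eq:near} gives $b\le192\cdot2^{10}b_\beta$. Hence
\[
\langle p,b^{\alpha-1}\rangle\ge\tfrac12e^{-4}(192\cdot2^{10})^{\alpha-1}Z_\alpha ,
\]
and the loss is at most $\log(192\cdot2^{10})+2(4+\log2)<22$.

A limit of these channels as $\delta\to0$ satisfies the theorem for all $\alpha\notin\{0,1,\infty\}$. The remaining three orders follow by taking limits in $\alpha$ for each fixed competing channel.
\end{IEEEproof}

\section{Extension to Symmetric Gain-Based Leakages}\label{sec:gains}

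In the model of \cite{ACPS}, the adversary chooses a guess to maximise an expected non-negative gain. Suppose that the set of gain vectors is bounded, non-zero and closed under permutations of the secrets. The best expected gain against a channel $W=(u_y)$ is then
\[
V(W)=\sum_y\|u_y\|
\]
for a symmetric norm, and every symmetric norm arises in this way. For instance, $T_l$ models an adversary with $l$ guesses. The associated generalised entropy is $-\log V(W)$. Let $V^*$ be the minimum of $V$ over the feasible channels. We define the \emph{price of invariance} as
\[
\Gamma(k):=\sup_{\XX,\Ad,p}\ \inf_{W\text{ feasible}}\ \sup_{\|\cdot\|}\ \frac{V(W)}{V^*},
\]
where the admissible sets have size at most $k$.

\begin{thm}\label{thm:gain}
As $k\to\infty$,
\[
\Gamma(k)=\Big(\frac12+o(1)\Big)\frac{\log k}{\log\log k}.
\]
\end{thm}

We prove the lower bound first. It comes from a constraint with many scales, where one norm rewards outputs that combine all the scales and the $l$-guess adversaries punish them.

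\begin{IEEEproof}[Proof of the lower bound]
For a large integer $J$, put $G:=\lceil\log J\rceil$ and $R:=JG$. There are $J$ classes of secrets. Class $j$ has $n_j:=(R^2G)^j$ secrets, each of unnormalised mass $(RG)^{-j}$, so its total mass is $R^j$. A set is admissible if it lies within one class, or if it contains at most $n_j/R$ secrets of class $j$ for every $j$. The largest admissible size is $n_J$. Consider the symmetric norm
\[
\|u\|:=\max_jT_{n_j}(|u|)/R^j .
\]

Cut every class into $R$ equal blocks, and form $R$ outputs that each take one block from every class. Each of them satisfies
\[
T_{n_j}(u)\le\sum_{i\le j}R^{i-1}+n_j(RG)^{-j-1}\le R^{j-1}(1+3/G).
\]
So $V^*\le1+3/G$ for this norm.

For the norm $T_l$ with $l=n_j/R$, the channel that reveals the class has cost at most
\[
\sum_{i<j}R^i+l\sum_{i\ge j}(RG)^{-i}\le4R^{j-1}.
\]
Let $W$ be within a factor $J$ of optimal for each of these norms $T_l$. An output whose pre-image meets several classes contains at most $l$ secrets of class $j$. So such outputs carry at most $4JR^{j-1}=4R^j/G$ of the mass of class $j$. An output within class $j$ has $\|u\|\ge\|u\|_1/R^j$. Hence $\sum_y\|u_y\|\ge J(1-4/G)$.

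Every channel thus loses a factor $(1-o(1))J$ for some norm. Take the largest $J$ with $n_J\le k$. Since $\log n_J\sim2J\log J$, we have $J\sim\log k/(2\log\log k)$.
\end{IEEEproof}

For the upper bound we use the $K$-functional
\[
K_r(t):=\min\{\|r'\|_1+ts:\ r\le r'+sa\},
\]
where $r\ge0$, $t>0$, and the minimum is over $r'\ge0$, $s\ge0$ and $a\in P$. It is monotone and subadditive in $r$, and $K_r(t)\le\|r\|_1$. As functions of $t$, $K_r(t)$ is non-decreasing and $K_r(t)/t$ is non-increasing. If $u$ has admissible support, then the choice $s=u_{[l]}$, $r'=(u-s)_+$ gives
\begin{equation}\label{eq:KT}
K_u(l)\le T_l(u).
\end{equation}
The next lemma is the standard doubling argument; compare \cite{CJM,CKNY}.

\begin{lem}\label{lem:doubling}
Every $r\ge0$ has a decomposition $(z_y)$ with $\sum_yT_l(z_y)\le K_r(4l)$ for all integers $l\ge1$.
\end{lem}

\begin{IEEEproof}
Fix $\delta>0$. For $j\ge0$, let $s_j:=2^j\delta$, and let $v_j$ maximise $\|v\|_1$ subject to $v\le r$ and $v\in s_jP$. Then $v_j=r$ for large $j$. The increments $\max_{i\le j}v_i-\max_{i<j}v_i$ (with an empty maximum equal to $0$) sum to $r$. The $j$th increment lies in $s_jP$, so it decomposes into multiples of indicators with total weight $s_j$.

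Let $r\le r'+sa$ attain $K_r(4l)$, and take the first $j$ with $s_j\ge s$. The increments up to $j$ have $T_l$-cost at most $l\sum_{i\le j}s_i\le l(4s+\delta)$. The later ones have total mass at most $\|r-v_j\|_1\le\|r'\|_1$. The total cost is at most $K_r(4l)+l\delta$. Pass to a limit as $\delta\to0$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of the upper bound]
Let $\DD$ be the set of powers of two in $[1,k]$. Put
\[
m:=|\DD|,\quad\epsilon:=(\log m)^{-2},\quad R:=\epsilon^2m,\quad K:=K_p .
\]
We assume that $k$ is large enough that $R\epsilon\ge2$.

\emph{(I) The channel.} Call a vector \emph{cheap} if it has a decomposition $(w_y)$ with
\begin{equation}\label{eq:cheap}
T_l(w_y)\le3Rc_yK(l)\qquad(1\le l\le k)
\end{equation}
for some $c_y\ge0$ with $\sum_yc_y\le1$. Define
\[
\Phi(r):=\sum_{t\in\DD}K_r(8t)/K(t).
\]
Start from $r=p$. While some cheap $v$ satisfies $\Phi((r-v)_+)\le\Phi(r)-\epsilon m$, trim its decomposition to $\min(r,v)$, add these outputs to the channel, and replace $r$ by $(r-v)_+$. Since $\Phi(p)\le8m$, there are at most $8/\epsilon$ rounds. Decompose the final $r$ by Lemma~\ref{lem:doubling}. The resulting channel $W$ does not depend on any norm.

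\emph{(II) Its cost.} Fix a symmetric norm, scaled so that $V^*=1$. Let $(u_y)$ be an optimal channel for it, and put $q:=\sum_yu_y^\downarrow$. Then $\|q\|\le1$, and $K(l)\le T_l(q)$ by \eqref{eq:KT}. So \eqref{eq:cheap} implies $\|w_y\|\le3Rc_y$, and all the rounds together cost at most $24R/\epsilon=24\epsilon m$.

For $1\le l\le k$, let $1/\psi(l)$ be the norm of the uniform distribution on $l$ points, and put $\psi(0):=0$. (If $k>n$, first extend the norm by applying it to the $n$ largest absolute entries.) By majorization, $\psi(l)$ is non-decreasing, $\psi(l)/l$ is non-increasing, and
\begin{equation}\label{eq:psi}
T_l(u)\le\psi(l)\|u\|,\qquad\text{so that }K(l)\le\psi(l).
\end{equation}
Define $\theta_t\ge0$ for $t\in\DD$ by $\sum_{t'\in\DD,\,t'\ge t}\theta_{t'}=1/\psi(t)$. If $z\ge0$ has at most $k$ non-zero entries, then
\[
\|z\|\le\sum_{l=1}^k(z_{[l]}-z_{[l+1]})\frac{l}{\psi(l)}\le\sum_{i=1}^k\frac{z_{[i]}}{\psi(i)}\le\sum_{t\in\DD}\theta_tT_{2t}(z).
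\]
So the decomposition of the final $r$ costs at most $\sum_t\theta_tK_r(8t)$.

Let $v$ be any cheap vector. The differences $K_r(8t)-K_{(r-v)_+}(8t)$ are non-negative, and $\theta_t\le1/\psi(t)\le1/K(t)$. By the stopping rule, their sum with weights $\theta_t$ is at most $\epsilon m$. Since $r\le p$, we obtain
\begin{equation}\label{eq:reduce}
V(W)\le25\epsilon m+\sum_{t\in\DD}\theta_tK_{(p-v)_+}(8t).
\end{equation}
It remains to choose a cheap $v$, which may depend on the norm.

\emph{(III) The relevant scales.} Call an integer $l\in[1,k]$ \emph{good} if $\psi(l)\le RK(l)$. Call $t\in\DD$ \emph{critical} if $\psi(t)\le K(t)/\epsilon$; such a $t$ is good. List in increasing order the maximal runs of good integers that contain a critical point:
\[
\{A_h+1,\dots,B_h-1\},\qquad h=1,\dots,N .
\]
Let $t$ be critical in run $h$. If $A_h\ge1$, then $A_h$ is not good, so
\[
RK(A_h)<\psi(A_h)\le\psi(t)\le K(t)/\epsilon .
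\]
This gives $t\ge R\epsilon A_h$. For $h\ge2$ it also gives $K(B_h)\ge2K(B_{h-1})$, because $B_{h-1}\le A_h$. If $B_h\le k$, then
\[
RK(t)\le RK(B_h)<\psi(B_h)\le\frac{B_h}t\psi(t)\le\frac{B_hK(t)}{t\epsilon},
\]
so $B_h\ge R\epsilon t$. Every run except possibly the first and the last thus has $B_h/A_h\ge(R\epsilon)^2$. Therefore
\begin{equation}\label{eq:runs}
N\le2+\frac{\log k}{2\log(R\epsilon)}=\Big(\frac12+o(1)\Big)\frac{\log k}{\log\log k}.
\end{equation}

\emph{(IV) A cheap vector.} By the definition of $K(B_h)$, there is $0\le p_h\le p$ with
\[
\|p_h\|_1\le K(B_h),\qquad p-p_h\in\frac{K(B_h)}{B_h}P .
\]
If $B_h=k+1$ we take $p_h=p$. This is allowed because $\|a\|_1\le k$ on $P$, so $K(k+1)=1$.

Put $c_y:=\|u_y\|$, so that $\sum_yc_y=1$. Call $y$ \emph{$h$-heavy} if $\|u_yp_h/p\|_1>c_yK(B_h)/\epsilon$. The vectors $u_yp_h/p$ sum to $p_h$, so the $h$-heavy outputs have $\sum c_y\le\epsilon$. Let $w_{y,h}:=0$ if $y$ is $h$-heavy. Otherwise let $w_{y,h}$ be $u_yp_h/p$ with zeros placed at the positions of the $A_h$ largest entries of $u_y$. Put
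\[
w_y:=\max_hw_{y,h},\qquad v:=\sum_yw_y .
\]

To verify \eqref{eq:cheap}, fix $l$ and divide the runs into three groups.
\begin{itemize}
\item For the runs with $B_h\le l$, the vectors $w_{y,h}$ have total mass at most $2c_yK(l)/\epsilon\le Rc_yK(l)$, since $K(B_h)$ grows geometrically.
\item At most one run contains $l$. In that case $l$ is good, and $T_l(w_{y,h})\le c_y\psi(l)\le Rc_yK(l)$.
\item If $A_h\ge l$, then $i=A_h+1$ is good. Every entry of $w_{y,h}$ is at most $(u_y)_{[i]}\le c_y\psi(i)/i\le Rc_yK(l)/l$. The entrywise maximum over these runs therefore has $T_l$ at most $Rc_yK(l)$.
\end{itemize}
Adding the three bounds shows that $v$ is cheap.

\emph{(V) Conclusion.} Let $t$ be critical in run $h$, and let $\hat u_y$ keep only the $A_h$ largest entries of $u_y$. By construction,
\[
(p-v)_+\le\sum_y\hat u_y+\sum_{y\ h\text{-heavy}}u_y+(p-p_h).
\]
We bound the $K$-functional of each term at $8t$. The first term has mass at most $\psi(A_h)$, by \eqref{eq:psi}. The second contributes at most $8\epsilon\psi(t)$, by \eqref{eq:KT} and \eqref{eq:psi}. The third vanishes if $B_h=k+1$. Otherwise $B_h$ is not good, and it contributes at most
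\[
8tK(B_h)/B_h\le8\psi(t)/R\le8\epsilon\psi(t).
\]
Hence $K_{(p-v)_+}(8t)\le\psi(A_h)+16\epsilon\psi(t)$. If $t$ is not critical, then simply $K_{(p-v)_+}(8t)\le8K(t)\le8\epsilon\psi(t)$.

Finally, $\theta_t\psi(t)\le1$ and $\psi(A_h)\sum_{t>A_h}\theta_t\le1$. So \eqref{eq:reduce} gives $V(W)\le N+41\epsilon m$. Since $\epsilon m=o(\log k/\log\log k)$, the theorem follows from \eqref{eq:runs}.
\end{IEEEproof}

\section{Conclusion and Future Work}

The hard constraints that admit a metric-invariant channel for every prior are the disjoint unions of matroids and graphs. Under any other constraint, one channel is still within a constant of optimal for all Arimoto--R\'enyi entropies. Against all symmetric gain functions, the worst-case factor is $(\frac12+o(1))\log k/\log\log k$.

We have not determined the best constant in Theorem~\ref{thm:renyi}; Theorem~\ref{thm:main} shows that it is positive. A constraint excluded by Theorem~\ref{thm:main} may still admit metric-invariant channels for particular priors, and we have not characterised those priors. Soft constraints, such as a bound on the expected overhead, also remain to be treated.

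\end{document}
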